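\documentclass{amsart}

\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of the classification of 2-plat 2-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A 2-plat 2-knot is a 2-sphere in 4-space obtained by capping off a 2-dimensional 4-braid with two annuli.
Yasuda showed that the oriented ones form a family $F(p,q)$, classified by $p$ and by $q$ modulo $p$.

We give a short proof of this theorem that uses no diagrams.
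The equivalences come from conjugating one braid.
The Alexander polynomial is an entry of a product of $2\times 2$ matrices which preserve a sesquilinear form, and differentiating this invariance once recovers $q$ modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

Joining the ends of a 4-braid in adjacent pairs gives its \textit{plat closure}.
The 1-knots that arise in this way are the 2-bridge knots, whose classification is due to Schubert \cite{Schubert}.

A \textit{2-knot} is a smooth 2-sphere in $\R^4$.
We write $F\cong F'$, and call $F$ and $F'$ \textit{equivalent}, if they are ambiently isotopic.
Yasuda \cite{Yasuda-plat} extended plat closures to 2-dimensional braids, and a 2-knot is \textit{2-plat} if it is equivalent to the plat closure of a 2-dimensional 4-braid.
In \cite{Yasuda}, he classified the oriented 2-plat 2-knots.
Our purpose is to give a simpler proof of his classification.

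\subsection{Main results}
Throughout the introduction, $(p,q)$ and $(p',q')$ are pairs of coprime integers whose first entry is positive and odd.
The oriented 2-plat 2-knot $F(p,q)$ is recalled in Definition~\ref{def:F}, and $-F$ denotes $F$ with the opposite orientation.
We prove the following three statements.

\begin{theorem}[{\cite[Theorem~1.1]{Yasuda}}]\label{thm:normal}
The 2-knots $F(p,q)$ represent all equivalence classes of oriented 2-plat 2-knots.
\end{theorem}

\begin{proposition}[{\cite[Section~3.3]{Yasuda}}]\label{prop:moves}
We have $F(p,q-p)\cong F(p,q)$ and $F(p,-q)\cong -F(p,q)$.
\end{proposition}

\begin{theorem}[{cf.\ \cite[Theorem~1.5]{Yasuda}}]\label{thm:derivative}
Let $\Delta(t)$ be any representative of the Alexander polynomial of $F(p,q)$ with $\Delta(-1)\geq 0$. Then
\[
\Delta(-1)=p,\qquad 2q\,\Delta'(-1)\equiv -1 \pmod p .
\]
\end{theorem}

The classification is an immediate consequence.

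\begin{theorem}[{\cite[Theorem~1.6]{Yasuda}}]\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item $F(p,q)\cong F(p',q')$ as oriented 2-knots.
\item $F(p,q)$ and $F(p',q')$ have the same Alexander polynomial.
\item $p=p'$ and $q\equiv q'\pmod p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and Proposition~\ref{prop:moves} shows that (3) implies (1).
Assume (2), and apply Theorem~\ref{thm:derivative} to both 2-knots with the same $\Delta$.
Then $p=p'$, and both $q$ and $q'$ are inverse to $-2\Delta'(-1)$ modulo $p$.
\end{proof}

The proof in \cite{Yasuda} goes through ribbon presentations, the classification of rational tangles, and Schubert's diagrams.
It obtains the first equivalence of Proposition~\ref{prop:moves} by a case analysis of continued fractions.
It then determines a ribbon type of $F(p,q)$, applies a formula of Kinoshita and Marumoto, and evaluates a sum involving the signs $(-1)^{\lfloor iq/p\rfloor}$.
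The same ribbon type is the starting point of Nozaki's proof that non-trivial 2-plat 2-knots are not fibered \cite{Nozaki}.

We need none of these steps.
The first equivalence of Proposition~\ref{prop:moves} is conjugation by $\sigma_1$, and Theorem~\ref{thm:derivative} is the derivative of the identity
\[
(1-u)P\bar P+uP\bar Q-\bar PQ=1-u ,
\]
which is checked on two matrices.
Here $u=-t^{-1}$, $P$ is the Alexander polynomial, and $Q$ is a companion polynomial with $Q(1)=q$.
The results we quote are the basic properties of braid systems, stated in Section~\ref{sec:plat}, and the isomorphism $B_3/Z(B_3)\cong PSL_2(\Z)$.

Several ideas are borrowed.
Reading $q$ from a first moment of the Alexander polynomial modulo $p$ is Yasuda's idea: $-\Delta'(-1)$ agrees with his invariant $\tau$ on these 2-knots (Section~\ref{sec:tau}).
Our matrices are a specialization of the Gassner representation \cite{Gassner}.
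The existence of an invariant form is an instance of its unitarity \cite{Long,BarNatan}, which extends Squier's theorem on the Burau representation \cite{Squier}.
For the Burau representation of $B_3$, the analogues of $P/Q$ are the quantum rational numbers \cite{MOV}, and Lasker \cite{Lasker} found a formula for their first derivative that is parallel to \eqref{eq:derivative} below.

Section~\ref{sec:plat} collects the facts on plat closures.
Theorem~\ref{thm:normal} and Proposition~\ref{prop:moves} are proved in Section~\ref{sec:normal}, and Theorem~\ref{thm:derivative} in Section~\ref{sec:alexander}.
The appendix lists a few examples.

\section{Plat closures of 2-dimensional 4-braids}\label{sec:plat}

\subsection{Braid systems and plat closures}
Let $X=\{A_1<A_2<A_3<A_4\}\subset\R\subset\C$.
We regard $B_4$ as the group of compactly supported mapping classes of $(\C,X)$, and put $B_3=\langle\sigma_1,\sigma_2\rangle\subset B_4$.
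The group $\pi_1(\C\setminus X)$ is free on the standard loops $x_1,\dots,x_4$, and $B_4$ acts on it by
\[
\sigma_i(x_i)=x_ix_{i+1}x_i^{-1},\qquad \sigma_i(x_{i+1})=x_i,\qquad \sigma_i(x_j)=x_j\quad (j\neq i,i+1).
\]

Let $D\subset\C$ be the unit disk, and put $\R^3_+=\C\times[1,\infty)$.
Polar coordinates on the second factor of $\R^4=\C\times\C$ give
\[
\R^4=(\C\times D)\cup(\R^3_+\times S^1).
\]
Let $W\subset \R^3_+$ consist of the two vertical semicircles, or \textit{wickets}, joining $A_1$ to $A_2$ and $A_3$ to $A_4$.
A \textit{2-dimensional 4-braid} is a compact surface $S$ properly embedded in $\C\times D$, with $\partial S=X\times S^1$, whose projection to $D$ is a simple branched covering of degree $4$.
Its \textit{plat closure} is $\tilde S=S\cup(W\times S^1)$.

Suppose that $S$ has $r$ branch points.
The monodromies around them, taken along an ordered system of arcs, form a \textit{braid system} $(b_1,\dots,b_r)$.
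We use the following standard facts \cite{Kamada,Rudolph}.
\begin{enumerate}
\item[(S1)] Each $b_j$ is conjugate to $\sigma_1^{\pm1}$, and $b_1\cdots b_r=1$.
Every such tuple is a braid system of some $S$, unique up to ambient isotopy relative to the boundary.
Changing the arcs, one can replace $(b_1,b_2)$ by $(b_1b_2b_1^{-1},b_1)$.
\item[(S2)] $\pi_1((\C\times D)\setminus S)=\langle x_1,\dots,x_4\mid b_j(x_i)=x_i \text{ for all } i,j\rangle$.
\end{enumerate}

We have $\chi(\tilde S)=4-r$, so $\tilde S$ can be a sphere only if $r=2$.
In that case, (S1) shows that $S$ has a braid system $(h,h^{-1})$ with $h$ conjugate to $\sigma_1$, and we write $S=S_h$.
The surface $\tilde S_h$ is a sphere exactly when it is connected, that is, when $h$ exchanges a point of $\{A_1,A_2\}$ with a point of $\{A_3,A_4\}$.

\subsection{Equivalences and knot groups}
Let $h\mapsto h^*$ be the automorphism of $B_4$ with $\sigma_i^*=\sigma_i^{-1}$ for all $i$.

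\begin{lemma}\label{lem:isotopy}
Let $h\in B_4$ be conjugate to $\sigma_1$.
\begin{enumerate}
\item If $\kappa$ is $\sigma_1$, $\sigma_3$ or $\sigma_2\sigma_1\sigma_3^{-1}\sigma_2^{-1}$, then $\tilde S_h$ is isotopic to $\tilde S_{\kappa h\kappa^{-1}}$.
For $\kappa=\sigma_1$, the isotopy fixes the annulus over the wicket $A_3A_4$ pointwise.
\item $\tilde S_h$ is isotopic to $\tilde S_{(h^*)^{-1}}$, by an isotopy carrying each annulus of $W\times S^1$ to itself with the orientation reversed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $\kappa$ is traced by the feet of the wickets during a motion that returns $W$ to itself.
For $\sigma_1$ and $\sigma_3$, one wicket makes a half-turn while the other stays still.
For the third braid, one wicket passes through the other.
(These are standard elements of Hilden's subgroup \cite{Hilden,BH}.)
Extend the motion to an ambient isotopy $g_s$ of $\R^3_+$ which is a product near the boundary $\C$.
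The maps $g_s|_{\C}\times\id_D$ and $g_s\times\id_{S^1}$ together form an isotopy of $\R^4$.
Its final map preserves $W\times S^1$ and conjugates the monodromy by $\kappa$.

(2) The map $(z,w)\mapsto(\bar z,\bar w)$ is a rotation of $\R^4$.
On $W\times S^1$ it is the identity times a reflection.
It mirrors each braid and reverses the loops in $D$ and their order.
Hence it changes the braid system $(h,h^{-1})$ into $(h^*,(h^*)^{-1})$.
\end{proof}

\begin{lemma}[{cf.\ \cite{Yasuda-groups}}]\label{lem:group}
If $h=\beta\sigma_2\beta^{-1}$ with $\beta\in B_3$, then
\[
\pi_1(\R^4\setminus\tilde S_h)=\langle x_1,x_2,x_3\mid x_1x_2,\ \beta(x_2x_3^{-1})\rangle,\qquad x_4=x_3^{-1}.
\]
\end{lemma}

\begin{proof}
Write the relations of (S2) in the basis $\beta(x_1),\dots,\beta(x_4)$.
They become $\beta(\sigma_2(x_i))=\beta(x_i)$, and amount to the single relation $\beta(x_2)=\beta(x_3)$.
The group $\pi_1(\R^3_+\setminus W)$ is the quotient of $\pi_1(\C\setminus X)$ by the relations $x_1x_2=x_3x_4=1$.
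By van Kampen's theorem, attaching $(\R^3_+\setminus W)\times S^1$ adds exactly these two relations.
Now eliminate $x_4$.
\end{proof}

\section{Normal forms from the 3-braid group}\label{sec:normal}

\subsection{The 2-knots $F(p,q)$}
Let $B_3$ act on $\Z^2$ by
\begin{equation}\label{eq:integer}
\sigma_1(p,q)=(p,\,q-p),\qquad \sigma_2(p,q)=(p+q,\,q).
\end{equation}
It is classical that this action maps $B_3$ onto $SL_2(\Z)$ and induces an isomorphism $B_3/Z(B_3)\cong PSL_2(\Z)$; see \cite[Appendix~A]{KT}.
For coprime $p$ and $q$, choose $\beta\in B_3$ with $\beta(0,1)=\pm(p,q)$, and put
\[
h_{(p,q)}=\beta\sigma_1\beta^{-1}.
\]
The stabilizer of $\pm(0,1)$ in $PSL_2(\Z)$ is generated by the image of $\sigma_1$.
So $\beta$ is unique up to right multiplication by powers of $\sigma_1$ and by central elements, and $h_{(p,q)}$ does not depend on the choice.
Since $\sigma_1\sigma_2(0,1)=(1,0)$, we have
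\begin{equation}\label{eq:conj}
h_{(1,0)}=\sigma_2,\qquad \gamma h_v\gamma^{-1}=h_{\gamma v}\quad(\gamma\in B_3).
\end{equation}

Modulo $2$, the group $B_3$ permutes $(1,0),(1,1),(0,1)$ in the same way as it permutes $A_1,A_2,A_3$.
The braid $h_v$ fixes $v$ modulo $2$ and exchanges the other two vectors.
Thus $h_{(p,q)}$ moves $A_3$ if and only if $p$ is odd, and this is the condition for $\tilde S_{h_{(p,q)}}$ to be a sphere.

\begin{definition}\label{def:F}
For coprime $p,q$ with $p>0$ odd, $F(p,q)$ is the 2-knot $\tilde S_{h_{(p,q)}}$.
We orient it by one fixed orientation of the annulus over the wicket $A_3A_4$, namely the one for which $x_4$ is a positive meridian.
\end{definition}

\begin{remark}
This is the 2-knot of \cite[Section~3.3]{Yasuda}.
There it is defined by the braid system $(\beta_c\sigma_1\beta_c^{-1},\beta_c\sigma_1^{-1}\beta_c^{-1})$, where
\[
\beta_c=\sigma_2^{c_1}\sigma_1^{-c_2}\cdots\sigma_2^{c_m},\qquad q/p=1/(c_1+1/(c_2+\cdots+1/c_m)),\qquad m \text{ odd},
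\]
and its orientation is likewise fixed on the bridge $A_3A_4$.
By \eqref{eq:integer}, $\sigma_2^{c}$ adds $c$ to $p/q$ and $\sigma_1^{-c}$ adds $c$ to $q/p$.
Hence $\beta_c(0,1)=\pm(p,q)$, as required.
The opposite orientation convention would reverse all the $F(p,q)$ at once, which does not affect Theorems~\ref{thm:normal} and~\ref{thm:main}.
Our signs match the table in \cite{Yasuda}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:moves}]
By \eqref{eq:conj}, $\sigma_1h_{(p,q)}\sigma_1^{-1}=h_{(p,q-p)}$.
So Lemma~\ref{lem:isotopy}(1) gives the first equivalence.
Next, the matrix of $\beta^*$ is that of $\beta$ conjugated by $\mathrm{diag}(1,-1)$, as one sees on the generators.
Hence $(h_{(p,q)}^*)^{-1}=\beta^*\sigma_1(\beta^*)^{-1}=h_{(p,-q)}$, and Lemma~\ref{lem:isotopy}(2) gives the second.
\end{proof}

\subsection{Reduction from four strands to three}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
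Put $a=\sigma_1\sigma_3^{-1}$, $b=\sigma_2a\sigma_2^{-1}$ and $N=\langle a,b\rangle$.
We first verify the well-known decomposition $B_4=NB_3$ (cf.\ \cite{Gassner}).
The braid $\sigma_1$ commutes with $a$, and
\[
\sigma_1b\sigma_1^{-1}
=\sigma_2\sigma_1(\sigma_2\sigma_3^{-1}\sigma_2^{-1})\sigma_1^{-1}
=\sigma_2\sigma_1(\sigma_3^{-1}\sigma_2^{-1}\sigma_3)\sigma_1^{-1}
=ba^{-1}.
\]
Conjugating $a$ by the two sides of $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ then gives $\sigma_2b\sigma_2^{-1}=ba^{-1}b$.
So $B_3$ normalizes $N$.
The subgroup $NB_3$ contains $\sigma_3=a^{-1}\sigma_1$, and therefore equals $B_4$.

Now let $F$ be an oriented 2-plat 2-knot.
Ignoring orientations, $F\cong\tilde S_h$ with $h=(\nu\beta)\sigma_1(\nu\beta)^{-1}$ for some $\nu\in N$ and $\beta\in B_3$.
Lemma~\ref{lem:isotopy}(1) allows us to remove $\nu$, so we may assume $h=h_{(p,q)}$ with $p\geq0$.
Since $F$ is a sphere, $p$ is odd.
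Thus $F$ is equivalent to $F(p,q)$ or to $-F(p,q)\cong F(p,-q)$.
\end{proof}

\section{Alexander polynomials and the invariant $\tau(F)$}\label{sec:alexander}

Let $G$ be the group of an oriented 2-knot.
Then $G'/G''$ is a module over $\Lambda=\Z[t^{\pm1}]$, where $t$ acts by $g\mapsto mgm^{-1}$ for a positive meridian $m$.
When this module is $\Lambda/(\Delta)$, the Alexander polynomial is $\Delta$, up to a factor $\pm t^n$.
We use the variable $u=-t^{-1}$, and write $\bar P(u)=P(u^{-1})$ and $\dot P=dP/du$.

\subsection{Two matrices}
By Proposition~\ref{prop:moves}, we may assume throughout this section that $q$ is even.
Put $H=\langle\sigma_1^2,\sigma_2\rangle\subset B_3$.

\begin{lemma}\label{lem:euclid}
There is $\beta\in H$ with $\beta(1,0)=(p,q)$.
\end{lemma}

\begin{proof}
We induct on $p+|q|$.
If $q=0$, then $p=1$.
Otherwise let $\varepsilon$ be the sign of $q$.
If $|q|<p$, then $(p,q)=\sigma_2^{\varepsilon}(p-|q|,q)$.
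If $|q|>p$, then $(p,q)=\sigma_1^{-2\varepsilon}(p,q-2\varepsilon p)$, and $|q-2\varepsilon p|<|q|$.
\end{proof}

\begin{proposition}\label{prop:module}
The group $H$ acts linearly on $\Lambda^2$ by
\begin{equation}\label{eq:matrices}
\sigma_1^2(P,Q)=(P,\ Q-(1+u)P),\qquad \sigma_2(P,Q)=(uP+Q,\ Q).
\end{equation}
Let $\beta$ be as in Lemma~\ref{lem:euclid}, and let $(P,Q)$ be the image of $(1,0)\in\Lambda^2$ under $\beta$.
Then $P$ is the Alexander polynomial of $F(p,q)$.
Its value at $u=1$ is $P(1)=p$, and $Q(1)=q$.
\end{proposition}

\begin{proof}
The free group $\Gamma=\langle x_1,x_2,x_3\rangle$ is also free on
\[
x_2,\qquad e=x_2x_3^{-1},\qquad f=(x_1x_2)^{-1}.
\]
Define $\phi\colon\Gamma\to\Z$ by $\phi(x_1)=1$ and $\phi(x_2)=\phi(x_3)=-1$.
Its kernel $K$ is free on the conjugates of $e$ and $f$ by powers of $x_2$.
Hence $K/K'=\Lambda e\oplus\Lambda f$, where conjugation by $x_2$ acts as $t^{-1}=-u$.
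The generators of $H$ preserve $\phi$, so $H$ acts $\Lambda$-linearly on $K/K'$.
Using $\sigma_1^2(x_2)=f^{-1}x_2f$, we compute in $\Gamma$:
\[
\sigma_1^2(e)=f^{-1}(x_2fx_2^{-1})\,e,\qquad \sigma_1^2(f)=f,\qquad
\sigma_2(e)=x_2e^{-1}x_2^{-1},\qquad \sigma_2(f)=ef .
\]
In $K/K'$ these four elements are $e-(1+u)f$, $f$, $ue$ and $e+f$.
This gives \eqref{eq:matrices} in the coordinates $Pe+Qf$.
At $u=1$ the action reduces to \eqref{eq:integer}, so $(P(1),Q(1))=(p,q)$.

By \eqref{eq:conj}, $h_{(p,q)}=\beta\sigma_2\beta^{-1}$.
So Lemma~\ref{lem:group} shows that the group $G$ of $F(p,q)$ is the quotient of $\Gamma$ by the normal closure of $f$ and $\beta(e)$.
Both lie in $K$, so $\phi$ descends to $G$, and it sends the positive meridian $x_3^{-1}$ to $1$.
Since $G/G'\cong\Z$, the image of $K$ is $G'$.
Therefore
\[
G'/G''=(\Lambda e\oplus\Lambda f)/(f,\ Pe+Qf)\cong\Lambda/(P).\qedhere
\]
\end{proof}

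\subsection{The invariant form}

\begin{lemma}\label{lem:form}
The polynomials $P$ and $Q$ of Proposition~\ref{prop:module} satisfy
\begin{equation}\label{eq:form}
(1-u)P\bar P+uP\bar Q-\bar PQ=1-u .
\end{equation}
\end{lemma}

\begin{proof}
Denote the left-hand side by $\Phi(P,Q)$, for arbitrary $P,Q\in\Lambda$.
Since $\Phi(1,0)=1-u$, it is enough to check that both maps in \eqref{eq:matrices} preserve $\Phi$.
The first changes $\Phi$ by
\[
\bigl(-u(1+u^{-1})+(1+u)\bigr)P\bar P=0 .
\]
For the second, expanding gives
\begin{align*}
\Phi(uP+Q,Q)&=(1-u)P\bar P+\bigl((1-u)u+u^2\bigr)P\bar Q\\
&\qquad+\bigl((1-u)u^{-1}-u^{-1}\bigr)\bar PQ+\bigl((1-u)+u-1\bigr)Q\bar Q=\Phi(P,Q).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derivative}]
Differentiate \eqref{eq:form} at $u=1$, where a bar changes the sign of the derivative.
We obtain
\begin{equation}\label{eq:derivative}
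-p^2+pq+2q\dot P(1)-2p\dot Q(1)=-1,
\end{equation}
and so $2q\dot P(1)\equiv-1\pmod p$.
For $\Delta(t)=P(-t^{-1})$ we have $\Delta(-1)=p$ and $\Delta'(-1)=\dot P(1)$, which proves the theorem for this representative.
The other representatives that are non-negative at $-1$ are the $(-t)^n\Delta(t)$.
They have the same value at $-1$, and their derivative there is $\Delta'(-1)-np$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.
The rest of the paper is not needed for it.

\subsection{Two consequences}\label{sec:tau}
Yasuda showed that $\Delta(t)$ is not reciprocal when $p>1$.
The identity \eqref{eq:form} gives a stronger statement.

\begin{corollary}
For $F(p,q)$, the ideal $(\Delta(t),\Delta(t^{-1}))$ of $\Lambda$ equals $(p,t+1)$.
In particular, $\Delta(t)$ and $\Delta(t^{-1})$ have no common complex root.
\end{corollary}

\begin{proof}
By \eqref{eq:form}, the ideal $(P,\bar P)$ contains $1-u=t^{-1}(t+1)$.
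Modulo $1-u$, both generators equal $p$.
\end{proof}

For a 2-knot $F$ with Alexander polynomial $\sum a_kt^k$, Yasuda defines $a(F)=\sum|a_k|$ and $\tau(F)=\sum k|a_k|\bmod a(F)$.
His formula for these invariants also follows from \eqref{eq:matrices} and \eqref{eq:derivative}.

\begin{corollary}[{\cite[Theorem~1.5]{Yasuda}}]
For $F=F(p,q)$, we have $a(F)=p$ and $\tau(F)\equiv(2q)^{-1}\pmod p$.
\end{corollary}

\begin{proof}
Write $P_1\succeq P_2$ if $P_1-P_2$ has non-negative coefficients in $u$.
If $P\succeq0$, then $a(F)=P(1)$ and $\tau(F)\equiv-\dot P(1)$, and \eqref{eq:derivative} finishes the proof.

By \eqref{eq:matrices}, $Q=(1+u)R$ for some $R\in\Lambda$.
Let $\varepsilon$ be the sign of $q$.
We show, along the induction of Lemma~\ref{lem:euclid}, that $P\succeq0$, that $\varepsilon R\succeq0$, and that $P\succeq\varepsilon R$ when $|q|<p$.
For $q=0$ we have $(P,R)=(1,0)$.
Otherwise, mark the data of the preceding pair with a subscript $0$.
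If $|q|<p$, then $R=R_0$ and $P=u^{\varepsilon}P_0+(1+u^{\varepsilon})\varepsilon R\succeq\varepsilon R\succeq 0$.
If $|q|>p$, then $P=P_0$ and $\varepsilon R=P_0+\varepsilon R_0$.
This is $\succeq0$, because either $\varepsilon q_0\geq0$ or $|q_0|=2p-|q|<p$.
\end{proof}

\appendix
\section{Examples with small determinant}

The table gives the braid $\beta$ of Lemma~\ref{lem:euclid} and the polynomial $P$ for $p\leq7$.
After the substitution $u=-t^{-1}$, these polynomials agree up to units with those tabulated in \cite{Yasuda}.
The last column is $-1$ modulo $p$, as \eqref{eq:derivative} requires.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cllr}\hline
$(p,q)$ & $\beta$ & $P$ & $2q\dot P(1)$\\ \hline
$(3,2)$ & $\sigma_2\sigma_1^{-2}$ & $1+2u$ & $8$\\
$(5,2)$ & $\sigma_2^2\sigma_1^{-2}$ & $1+2u+2u^2$ & $24$\\
$(5,4)$ & $\sigma_2\sigma_1^{-4}$ & $2+3u$ & $24$\\
$(7,2)$ & $\sigma_2^3\sigma_1^{-2}$ & $1+2u+2u^2+2u^3$ & $48$\\
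$(7,4)$ & $\sigma_2\sigma_1^{-2}\sigma_2^{-1}\sigma_1^{2}$ & $2u^{-1}+4+u$ & $-8$\\
$(7,6)$ & $\sigma_2\sigma_1^{-6}$ & $3+4u$ & $48$\\ \hline
\end{tabular}
\end{center}

\end{document}
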